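\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Chow}{\operatorname{Chow}}

\title[Submanifolds connected by algebraic arcs]{Algebraicity of submanifolds connected by algebraic arcs}
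\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraic arc on a locally closed complex submanifold $S\subset\BP^N$ is a piece of an algebraic curve lying on $S$. We prove that $S$ is contained in a projective variety of the same dimension as soon as the directions of its algebraic arcs span a bracket-generating distribution. Nothing is assumed about the way the arcs vary. This settles the algebraicity problem for bracket-generating rationally saturated germs in uniruled projective manifolds, which Mok and Zhang had treated for curves of degree 1 under conditions on the varieties of minimal rational tangents. For an arbitrary $S$, we show that a very general point lies on a largest algebraic germ in $S$, and that these germs are the fibers of a meromorphic map. We also prove the algebraicity theorem for submanifolds of compact K\"ahler manifolds and for orbits of $C^\infty$ vector fields.
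\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected complex submanifold of a Euclidean open subset of $\BP^N$. We call $S$ {\em algebraic} if it is contained in a projective variety of the same dimension, and the degree of that variety is then the {\em degree} of $S$. An {\em arc} is a connected submanifold of dimension 1. A cylinder over a transcendental curve is covered by algebraic arcs without being algebraic, whereas a surface with two rulings is a piece of a quadric or a plane. Our subject is {\em the extent to which the algebraic arcs lying on $S$ force $S$ to be algebraic}.

The main interest is in the case where the directions of the arcs do not span the tangent spaces of $S$. We call a collection of arcs on $S$ {\em bracket-generating} if there are a nonempty connected open subset $U\subset S$ and a bracket-generating distribution $D\subset T(U)$ such that each $D_x$, $x\in U$, is spanned by vectors tangent at $x$ to arcs of the collection.

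\medskip
This situation occurs in the work of Mok and Zhang \cite{MZ} on germs of submanifolds $S$ of a uniruled projective manifold. Under two conditions on the varieties of minimal rational tangents, their Condition (T) and a nondegeneracy condition, they show that $S$ is rationally saturated, i.e., swept out by germs of minimal rational curves. When in addition these curves have degree 1 and the distribution they span on $S$ is bracket-generating, they prove that $S$ is algebraic (Main Theorem 2 of \cite{MZ}). Saturated germs modeled on certain pairs of Hermitian symmetric spaces are treated in \cite{Mo}. To our knowledge, the algebraicity problem has remained open for minimal rational curves of higher degree, and also for general saturated germs without the two conditions. Our first result solves it for all families of rational curves.

\begin{theorem}\label{t.rational}
Let $X\subset\BP^N$ be a projective manifold with a family $\sK$ of rational curves of degree $d$, and let $S\subset X$ be a connected submanifold of dimension $n$. Assume that the arcs on $S$ contained in members of $\sK$ form a bracket-generating collection. Then $S$ is contained in a rationally connected projective variety $Z\subset X$ of dimension $n$ and of degree at most $(nd)^n$.
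\end{theorem}

The rationality of the curves is needed only for the rational connectedness of $Z$. The algebraicity comes from the following criterion.

\begin{theorem}\label{t.main}
A connected submanifold $S\subset\BP^N$ of dimension $n$ is algebraic if and only if it carries a bracket-generating collection of algebraic arcs. If the arcs of such a collection have degree at most $d$, then $S$ has degree at most $(nd)^n$.
\end{theorem}

It would not suffice to assume that any two points are joined by a chain of algebraic arcs.

\begin{example}\label{e.surface}
The transcendental surface $\{y=xe^z\}\subset\C^3$ contains the $z$-axis. It is ruled by the lines on which $z$ is constant, and each of these meets the axis. So any two of its points are joined by a chain of three lines.
\end{example}

The proof in \cite{MZ}, like that of the extension theorem of \cite{HM}, is by analytic continuation along chains of rational curves. It builds a projective family of chains issuing from a point and obtains $Z$ as the locus of that family. For a collection as in Theorem \ref{t.main}, the loci of chains need not be algebraic.

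\begin{example}\label{e.contact}
All trajectories of the vector fields $\xi_1=\partial_z$ and $\xi_2=\partial_x+e^z\partial_y$ on $\C^3$ are lines. They form a bracket-generating collection because $[\xi_1,\xi_2]=e^z\partial_y$. The points reached from the origin by following first $\xi_1$ and then $\xi_2$ form the surface of Example \ref{e.surface}.
\end{example}

Our argument takes place in an arbitrarily small open subset of $S$. It consists of three steps.

\smallskip
\textsf{Step 1}. Replace the arcs by trajectories of local vector fields.

\textsf{Step 2}. Show that the flow of such a vector field acts on polynomials of degree $m$ as a differential operator of order at most $dm$.

\textsf{Step 3}. Compose $n$ flows to see that these polynomials are determined on $S$ by their jets of order $ndm$ at one point.

\smallskip\noindent
The Hilbert function of the Zariski closure of $S$ is then $O(m^n)$. This way of deducing algebraic dependence from a bound on vanishing orders goes back to Siegel \cite{Si}. Bounding vanishing orders by chains of curves is the idea of Nadel's product theorem \cite{Na}, generalized in \cite{HK}, where the manifold is projective from the outset and the curves are complete. For functions on a Lie group that are polynomial along left-invariant vector fields, Antonelli and Le Donne \cite{AL} showed that a finite jet determines the values along a composition of flows. Lemma \ref{l.operator} provides an estimate of this kind without compactness or a group structure.

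\medskip
When the algebraic arcs are not bracket-generating, the same method determines how much of $S$ is algebraic.

\begin{theorem}\label{t.largest}
Let $S\subset\BP^N$ be any connected submanifold of dimension $n$. There are an integer $0\le r\le n$ and a meromorphic map $q$ from $S$ to a Chow variety of $r$-cycles in $\BP^N$ with the following properties at a very general point $x\in S$.
\begin{itemize}
\item[(1)] The map $q$ is holomorphic of rank $n-r$ near $x$, and the cycle $q(x)$ is a variety containing the germ $F_x$ at $x$ of the fiber of $q$. In particular, $F_x$ is algebraic.
\item[(2)] Every algebraic germ $(A,x)\subset(S,x)$ is contained in $F_x$.
\item[(3)] The image under $q$ of the germ $(S,x)$ contains no algebraic germ of positive dimension at $q(x)$.
\end{itemize}
\end{theorem}

This is a local counterpart of the quotients by chains of curves in \cite{Ca81} and \cite{KMM}. For a very general leaf of an algebraic foliation, it corresponds to the algebraic part of the foliation (see \cite{LPT}).

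Applied to a graph, our criterion gives a theorem on separate algebraicity.

\begin{corollary}\label{c.separate}
Let $\sV$ be a set of nowhere vanishing holomorphic vector fields on a domain $U\subset\C^n$ whose trajectories lie on algebraic curves. Assume that the members of $\sV$ and their iterated brackets span the tangent space at some point. Then a holomorphic function on $U$ which is algebraic on every trajectory is algebraic.
\end{corollary}

Sharipov and Sukhov \cite{SS} proved this for $n$ families of curves with independent directions depending algebraically on parameters. Sharipov and Tsyganov \cite{ST} gave a version without the algebraic dependence, still for $n$ independent families. Merker \cite{Me} allowed brackets, but required the flows to be algebraic. The two families of Example \ref{e.contact} fall under none of these results.

\medskip
The ambient space in Theorem \ref{t.main} does not have to be projective.

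\begin{theorem}\label{t.kahler}
Let $S$ be a connected submanifold of a compact K\"ahler manifold $X$. If $S$ carries a bracket-generating collection of arcs, each contained in a compact curve in $X$, then $S$ is contained in a compact Moishezon subvariety of $X$ of the same dimension.
\end{theorem}

The K\"ahler assumption cannot be dropped.

\begin{example}\label{e.twistor}
The twistor space of the quaternionic plane $\BH^2$ is the total space $W$ of $\sO(1)^{\oplus4}$ on $\BP^1$. It is diffeomorphic to $\BH^2\times\BP^1$, and the translations of $\BH^2$ act on it holomorphically. A quaternionic line $L\subset\BH^2$ gives a subbundle $W_L\cong\sO(1)^{\oplus2}$. Choose a lattice $\Lambda\subset\BH^2$ with $L+\Lambda$ dense, and let $S$ be the image in $X=W/\Lambda$ of a small ball in $W_L$. The sections of $W_L$ give compact curves whose arcs span every tangent space of the threefold $S$. But a closed analytic subset of $X$ containing $S$ contains the image of $W_L$, which is dense in the compact fivefold $X$.
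\end{example}

Finally, \textsf{Step 2} and \textsf{Step 3} do not require the manifold to be analytic. Recall that an {\em orbit} of a set of vector fields is an equivalence class for the relation of being joined by a chain of trajectories. By \cite{Su}, it is an immersed submanifold. In the $C^\infty$ category its tangent spaces need not be spanned by brackets, and no such assumption is made in the next theorem.

\begin{theorem}\label{t.smooth}
Let $\sV$ be a set of $C^\infty$ vector fields defined on open subsets of a $C^\infty$ submanifold of $\R^N$. If each of their trajectories lies on a real algebraic curve, then each orbit of $\sV$ is contained in a real algebraic set of the same dimension.
\end{theorem}

For instance, a connected $C^\infty$ threefold in $\R^N$ with two $C^\infty$ foliations by line segments spanning a contact distribution lies in a real algebraic threefold.

\medskip
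Section \ref{s.flow} contains the estimate of vanishing orders. It is applied to polynomials in Section \ref{s.trajectory}, where Corollary \ref{c.separate} and Theorem \ref{t.smooth} are proved. Section \ref{s.strata} carries out \textsf{Step 1} and completes the proofs of Theorems \ref{t.main} and \ref{t.rational}. Theorems \ref{t.largest} and \ref{t.kahler} occupy the last two sections.

\medskip
{\bf Convention}

\begin{itemize}
\item[1.] Varieties are irreducible and reduced. Manifolds are second countable, and submanifolds are locally closed unless called immersed. Outside Theorem \ref{t.smooth} and Sections \ref{s.flow} and \ref{s.trajectory}, they are complex. The manifold $S$ has positive dimension.
\item[2.] A very general point of a connected complex manifold is a point outside a suitable countable union of proper closed analytic subsets. Such points are dense by Baire's theorem.
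\item[3.] An irreducible analytic germ in a projective space is algebraic if its Zariski closure has the same dimension. Its degree is that of the closure.
\item[4.] A distribution is a holomorphic subbundle of the tangent bundle, and a foliation is an involutive distribution. A distribution is bracket-generating if its local sections and their iterated brackets span the tangent spaces on a dense open subset. A holomorphic map whose differential annihilates such a distribution on a dense set is locally constant.
\end{itemize}

\section{Flows as differential operators}\label{s.flow}

In this section and the next, either $\K=\R$ and `regular' means $C^\infty$, or $\K=\C$ and `regular' means holomorphic. We fix a connected regular manifold $M$ of dimension $n\ge1$ over $\K$. The order of the Taylor series at $x$ of a regular function $f$ is denoted by $\ord_xf\in\{0,1,\ldots,\infty\}$.

\begin{definition}\label{d.flow}
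A {\em local field} on $M$ is a nowhere vanishing regular vector field $\xi$ on an open subset $\dom(\xi)\subset M$. Its {\em trajectories} are the leaves of the foliation it defines on $\dom(\xi)$. For $t\in\K$, we write $e^{t\xi}(x)$ for the point reached at real time 1 by the integral curve of $t\xi$ starting at $x$, when it exists. The map $(t,x)\mapsto e^{t\xi}(x)$ is defined and regular on an open subset of $\K\times\dom(\xi)$. For fixed $t$ it is an isomorphism between open subsets of $M$.
\end{definition}

\begin{definition}\label{d.order}
Let $V$ be a finite-dimensional $\K$-vector space of regular functions on $M$ and let $\xi$ be a local field. For $x\in\dom(\xi)$ and $j\ge0$, define $\varepsilon_j(x)\in V^*$ by $\varepsilon_j(x)(f)=(\xi^jf)(x)$.
\begin{itemize}
\item[(i)] We say that $\xi$ has {\em order at most $k$ on $V$ at $x$} if $\varepsilon_0(x),\ldots,\varepsilon_{k+1}(x)$ are linearly dependent. This is a closed condition on $x\in\dom(\xi)$.
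\item[(ii)] We say that $V$ has {\em unique continuation along} $\xi$ if every $f\in V$ vanishing on a nonempty open part of a trajectory of $\xi$ vanishes on that trajectory.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.operator}
Assume that $V$ has unique continuation along $\xi$, and that $\xi$ has order at most $k$ on $V$ at every point of an open set $W\subset\dom(\xi)$. Then there is a dense open subset $W'\subset W$ such that
$$\ord_{e^{t\xi}(x)}f\ \ge\ \ord_xf-k$$
for all $x\in W'$, all $f\in V$ and all $t$ for which $e^{t\xi}(x)$ is defined.
\end{lemma}

\begin{proof}
Let $h(x)$ be the least $j\ge0$ such that $\varepsilon_0(x),\ldots,\varepsilon_j(x)$ are linearly dependent. The function $h$ is lower semicontinuous and at most $k+1$ on $W$. So it is locally constant on a dense open subset $W'$.

Fix $x\in W'$ and write $h=h(x)$. Near $x$, the functionals $\varepsilon_0,\ldots,\varepsilon_{h-1}$ are independent and $\varepsilon_h$ is a combination of them. Hence there are regular functions $a_j$ near $x$ with
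\begin{equation}\label{e.ode}
\xi^hf=\sum_{j<h}a_j\,\xi^jf\qquad\mbox{for all }f\in V.
\end{equation}
Let $y$ be near $x$ and suppose that $f\in V$ is annihilated by $\varepsilon_j(y)$ for all $j<h$. Along the trajectory through $y$, the function $f$ solves the linear ordinary differential equation \eqref{e.ode} with zero initial data. It therefore vanishes on that trajectory near $y$, and then on the whole trajectory by unique continuation.

Now fix $t$ such that $e^{t\xi}(x)$ is defined. We have shown that, for $y$ near $x$, the functional $f\mapsto f(e^{t\xi}(y))$ lies in the span of $\varepsilon_0(y),\ldots,\varepsilon_{h-1}(y)$. All these functionals are regular in $y$, and the latter are independent. So there are regular functions $c_j$ near $x$ with
$$f\circ e^{t\xi}=\sum_{j<h}c_j\,\xi^jf\qquad\mbox{for all }f\in V.$$
Since $h-1\le k$, the right side has order at least $\ord_xf-k$ at $x$. Since $e^{t\xi}$ is a local isomorphism, the order of the left side at $x$ is $\ord_{e^{t\xi}(x)}f$.
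\end{proof}

\begin{definition}\label{d.chain}
For local fields $\xi_1,\ldots,\xi_\ell$, not necessarily distinct, and $t\in\K^\ell$, put
$$\Phi_0(t,x)=x,\qquad \Phi_i(t,x)=e^{t_i\xi_i}\circ\cdots\circ e^{t_1\xi_1}(x).$$
A {\em spanning chain of length} $\ell$ consists of such local fields and of nonempty open sets $O\subset\K^\ell$ and $W\subset M$ such that $\Phi_\ell$ is defined on $O\times W$ and $\Phi_\ell(\cdot,x):O\to M$ is a submersion for each $x\in W$. We then put
$$W_i=\Phi_{i-1}(O\times W)\subset\dom(\xi_i),\qquad 1\le i\le\ell.$$
For fixed $t\in O$, the map $\Phi_{i-1}(t,\cdot):W\to M$ is an open embedding. In particular $W_i$ is open.
\end{definition}

The next lemma is standard in control theory (see \cite{Kr}). We include the argument because the length enters the degree bound.

\begin{lemma}\label{l.chain}
Let $\sV$ be a set of local fields whose members and iterated brackets span the tangent space of $M$ at some point. Then there is a spanning chain of length $n$ formed by members of $\sV$.
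\end{lemma}

\begin{proof}
We may replace $\sV$ by a finite subset, and choose a nonempty open set $U$ on which all its members are defined and the spanning property holds everywhere. Fix $x\in U$. Suppose that $0\le i<n$ and that $\xi_1,\ldots,\xi_i$ have been chosen so that $\Phi_i(\cdot,x)$ embeds a nonempty open subset of $\K^i$ as a submanifold $M_i\subset U$. If every member of $\sV$ were tangent to $M_i$, so would be all the brackets. Hence some $\xi_{i+1}\in\sV$ fails to be tangent to $M_i$ at a point $\Phi_i(t,x)$, and $\Phi_{i+1}(\cdot,x)$ is an immersion at $(t,0)$. By induction we obtain a map $\Phi_n(\cdot,x)$ of rank $n$ at some $t^0$. Take for $O\times W$ a small neighborhood of $(t^0,x)$.
\end{proof}

\begin{proposition}\label{p.jet}
Let $(\xi_1,\ldots,\xi_\ell;O,W)$ be a spanning chain and let $V$ be a finite-dimensional space of regular functions on $M$. Assume that
\begin{itemize}
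\item[(1)] $V$ has unique continuation along each $\xi_i$;
\item[(2)] $\xi_i$ has order at most $k$ on $V$ at every point of $W_i$; and
\item[(3)] no nonzero element of $V$ vanishes on a nonempty open subset of $M$.
\end{itemize}
Then there is a point $x\in W$ such that $\ord_xf\le\ell k$ for all nonzero $f\in V$. In particular, $\dim V\le\binom{n+\ell k}{n}$.
\end{proposition}

\begin{proof}
Let $W'_i\subset W_i$ be the dense open subset given by Lemma \ref{l.operator} for $\xi_i$. Fix $t^0\in O$. The inverse image of $W'_i$ under the open embedding $\Phi_{i-1}(t^0,\cdot)$ is dense and open in $W$. Choose $x$ in all $\ell$ of these inverse images. There is a neighborhood $O'\subset O$ of $t^0$ such that $\Phi_{i-1}(t,x)\in W'_i$ for all $t\in O'$ and all $i$. Applying Lemma \ref{l.operator} successively to $\xi_1,\ldots,\xi_\ell$, we get
$$\ord_{\Phi_\ell(t,x)}f\ \ge\ \ord_xf-\ell k\qquad\mbox{for all }t\in O',\ f\in V.$$
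If $\ord_xf>\ell k$, then $f$ vanishes on the open set $\Phi_\ell(O'\times\{x\})$, and $f=0$ by (3). Thus $V$ injects into the space of jets of order $\ell k$ at $x$.
\end{proof}

\section{Vector fields with algebraic trajectories}\label{s.trajectory}

\begin{definition}\label{d.trajectory}
Fix a regular immersion $z=(z_1,\ldots,z_N):M\to\K^N\subset\C^N$, and regard polynomials as functions on $M$ through $z$. Let $V_m$ be the space of functions on $M$ given by polynomials over $\K$ of degree at most $m$. A local field has {\em algebraic trajectories} if the Zariski closure in $\C^N$ of the image of each trajectory has dimension 1. The degree of this closure is the {\em degree} of the trajectory.
\end{definition}

\begin{lemma}\label{l.curve}
Let $\xi$ be a local field with algebraic trajectories.
\begin{itemize}
\item[(1)] A complex polynomial vanishing on a nonempty open part of a trajectory vanishes on that trajectory.
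\item[(2)] If the trajectory through $x$ has degree at most $d$, then $\xi$ has order at most $dm$ on $V_m$ at $x$, for every $m$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\K=\C$, (1) is the identity theorem. Let $\K=\R$ and let $u$ be the restriction of a polynomial to a trajectory $\gamma$. The set of points of $\gamma$ at which $u$ has zero Taylor series is closed. As $\gamma$ is connected, it suffices to show that $u$ vanishes near each such point $y$. For some $j$, the function $s=z_j-z_j(y)$ is a local coordinate on $\gamma$ at $y$. Since $z(\gamma)$ lies on an algebraic curve, there is a nonzero polynomial $Q(s,w)$ with $Q(s,u(s))=0$. Write
$$Q(s,w)=w^a\bigl(Q_0(s)+wQ_1(s,w)\bigr),\qquad Q_0\ne0.$$
The function $Q_0(s)+u(s)Q_1(s,u(s))$ has the same Taylor series at $0$ as $Q_0$, so it is nonzero for small $s\ne0$. Thus $a\ge1$ and $u$ vanishes near $y$.

By (1), the polynomials vanishing on a trajectory $\gamma$ form a prime ideal, so the Zariski closure of $z(\gamma)$ is an irreducible curve. If its degree is at most $d$, B\'ezout's theorem shows that a polynomial of degree at most $m$ vanishing at $dm+1$ given points of $z(\gamma)$ vanishes on $\gamma$. Hence $\dim V_m|_\gamma\le dm+1$. For $x\in\gamma$, the $dm+2$ functionals $\varepsilon_0(x),\ldots,\varepsilon_{dm+1}(x)$ factor through $V_m|_\gamma$. This gives (2).
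\end{proof}

\begin{proposition}\label{p.algebraic}
Assume that $M$ has a spanning chain of length $\ell$ formed by local fields with algebraic trajectories. Assume also that a polynomial vanishing on a nonempty open subset of $M$ vanishes on $M$, which is automatic for $\K=\C$. Then the Zariski closure $Z\subset\C^N$ of $z(M)$ is a variety of dimension $n$. If all the trajectories have degree at most $d$, then $\deg Z\le(\ell d)^n$.
\end{proposition}

\begin{proof}
The second assumption makes the ideal of $z(M)$ prime, so $Z$ is irreducible. Some $n$ of the functions $z_j$ are local coordinates at a point of $M$. They are algebraically independent on $Z$, so $\dim Z\ge n$.

Let $(\xi_1,\ldots,\xi_\ell;O,W)$ be the chain. For $d\ge1$, let $C_{i,d}\subset\dom(\xi_i)$ be the set of points at which $\xi_i$ has order at most $dm$ on $V_m$ for every $m$. We first arrange that
\begin{equation}\label{e.uniform}
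W_i\subset C_{i,d}\qquad\mbox{for some }d\mbox{ and all }i.
\end{equation}
If a bound $d$ on the degrees is given, this holds for that $d$ by Lemma \ref{l.curve} (2). In general, the sets $C_{i,d}$ are closed in $\dom(\xi_i)$, increase with $d$, and cover $\dom(\xi_i)$ by the same lemma. By Baire's theorem, the union $\Omega_i$ of their interiors is dense in $\dom(\xi_i)$. Fix $t^0\in O$. As the maps $\Phi_{i-1}(t^0,\cdot)$ are open embeddings, there is $x\in W$ with $\Phi_{i-1}(t^0,x)\in\Omega_i$ for all $i$. Shrinking $O\times W$ around $(t^0,x)$ gives \eqref{e.uniform}.

By \eqref{e.uniform} and Lemma \ref{l.curve} (1), Proposition \ref{p.jet} applies to $V_m$ with $k=dm$. Therefore
$$\dim_\K V_m\ \le\ \binom{n+\ell dm}{n}\ =\ \frac{(\ell d)^n}{n!}\,m^n+O(m^{n-1}).$$
The left side is the affine Hilbert function of $Z$. This is also true for $\K=\R$, because the ideal of $Z$ is then the complexification of the real ideal of $z(M)$. For large $m$, the Hilbert function is a polynomial with leading term $(\deg Z)\,m^{\dim Z}/(\dim Z)!$. Both assertions follow.
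\end{proof}

\begin{proof}[Proof of Corollary \ref{c.separate}]
Let $f$ be the function, and immerse $M=U$ in $\C^{n+1}$ as the graph of $f$. The members of $\sV$ have algebraic trajectories for this immersion. By Lemma \ref{l.chain} and Proposition \ref{p.algebraic}, the graph lies in an algebraic hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.smooth}]
Removing the zeros of each vector field from its domain does not change the orbits. So we may assume that $\sV$ consists of local fields. Let $G$ be the set of finite compositions of their flows, and let $M$ be an orbit which is not a point. We use Sussmann's orbit theorem (Theorem 4.1 of \cite{Su}): $M$ is a connected immersed $C^\infty$ submanifold, the members of $\sV$ and their flows restrict to $M$, and $T_x(M)$ is spanned by the vectors $(g_*\xi)(x)$ with $g\in G$ and $\xi\in\sV$.

Fix $x\in M$ and a basis of $T_x(M)$ of the form $v_i=(g_{i*}\eta_i)(x)$, $1\le i\le n$, with $g_i\in G$ and $\eta_i\in\sV$. The map
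$$\Psi(s)=(g_n\circ e^{s_n\eta_n}\circ g_n^{-1})\circ\cdots\circ(g_1\circ e^{s_1\eta_1}\circ g_1^{-1})(x)$$
is defined for small $s\in\R^n$, and its partial derivatives at $0$ are the $v_i$. Writing each $g_i^{\pm1}$ as a composition of flows exhibits $\Psi$ as the restriction of a map $\Phi_\ell(\cdot,x)$ to an affine subspace of $\R^\ell$. That map is thus a submersion at some point, and we obtain a spanning chain on $M$.

Suppose that a polynomial $P$ vanishes on a neighborhood in $M$ of a point $y$. By Lemma \ref{l.curve} (1), it vanishes on all trajectories meeting this neighborhood. So it vanishes on a neighborhood in $M$ of $e^{t\xi}(y)$, whenever $\xi\in\sV$ and this point is defined. Since $M$ is an orbit, $P$ vanishes on $M$.

By Proposition \ref{p.algebraic}, the Zariski closure $Z$ of $M$ has complex dimension $n$. Then $Z\cap\R^N$ is a real algebraic set of dimension $n$ containing $M$.
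\end{proof}

\section{Families of algebraic germs}\label{s.strata}

In this section and the next, $S\subset\BP^N$ is a connected complex submanifold of dimension $n$. A foliation on an open subset of $S$ has {\em algebraic leaves} if all germs of its leaves are algebraic.

\begin{definition}\label{d.strata}
For $p\ge0$ and $\delta\ge1$, let $\Chow_{p,\delta}$ be the projective algebraic set of effective $p$-cycles of degree $\delta$ in $\BP^N$ (see I.3 of \cite{Ko}), with a fixed projective embedding. Write $|t|$ for the support of a cycle $t$. The closed analytic subset
$$I_{p,\delta}=\{(t,x)\in\Chow_{p,\delta}\times S:\ x\in|t|\}$$
has projections $\rho$ to $\Chow_{p,\delta}$ and $\mu$ to $S$, and $\mu$ is proper.
\begin{itemize}
\item[(i)] In each irreducible component of $I_{p,\delta}$, take the set of its smooth points at which the restrictions of $\rho$ and $\mu$ both attain their largest rank. The complement of this set in the component is a closed analytic subset of smaller dimension, to which we apply the same procedure. In this way $I_{p,\delta}$ is covered by countably many connected manifolds $\Sigma$, called {\em strata}. For each of them, $\overline\Sigma$ is an irreducible closed analytic set, $\overline\Sigma\setminus\Sigma$ is a proper closed analytic subset, and $\rho$ and $\mu$ have constant rank on $\Sigma$.
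\item[(ii)] A stratum $\Sigma\subset I_{p,\delta}$ is {\em sweeping} if $\mu|_\Sigma$ is a submersion and the fibers of $\rho|_\Sigma$ have dimension $p$.
\item[(iii)] Let $E\subset S$ be the union of the sets $\mu(\overline\Sigma)$, taken over all $(p,\delta)$ and all strata on which $\mu$ is not a submersion. By Remmert's proper mapping theorem, $E$ is a countable union of proper closed analytic subsets of $S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.sweep}
Let $\Sigma\subset I_{p,\delta}$ be a sweeping stratum and let $a=(t,x)\in\Sigma$. On a neighborhood of $x$ in $S$, there is a foliation of rank $p$ with algebraic leaves of degree at most $\delta$, whose leaf germ at $x$ is the image under $\mu$ of the germ at $a$ of the fiber of $\rho|_\Sigma$.
\end{lemma}

\begin{proof}
Near $a$, the map $\rho|_\Sigma$ is a submersion onto a manifold $B$. The kernel $K\subset T_a(\Sigma)$ of ${\rm d}\rho$ has dimension $p$, and ${\rm d}\mu$ is injective on $K$ because $(\rho,\mu)$ is an embedding. Since ${\rm d}\mu$ is surjective, $K$ is contained in a subspace $K'\subset T_a(\Sigma)$ mapped isomorphically onto $T_x(S)$. Choose a submanifold $B'\subset B$ through $t$ with tangent space ${\rm d}\rho(K')$. Its inverse image in $\Sigma$ has tangent space $K'$ at $a$, so near $a$ it is mapped biholomorphically by $\mu$ onto a neighborhood of $x$. The images of the fibers over the points $t'\in B'$ form the foliation. They have dimension $p$ and lie in $|t'|$.
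\end{proof}

\begin{proposition}\label{p.move}
Let $A\subset S$ be an irreducible locally closed analytic subset of dimension $p$, contained in a projective variety $Z$ of dimension $p$ and degree $\delta$. Assume that $A\not\subset E$. Then there are a dense open subset $A_o\subset A$ and a sweeping stratum $\Sigma\subset I_{p,\delta}$ with $\{[Z]\}\times A_o\subset\Sigma$. For each $y\in A_o$, the germ $(A,y)$ is a leaf germ of a foliation near $y$ with algebraic leaves of degree at most $\delta$.
\end{proposition}

\begin{proof}
Identify $A$ with $\{[Z]\}\times A\subset I_{p,\delta}$. If $A\not\subset\overline\Sigma$, then $A\cap\overline\Sigma$ is nowhere dense in $A$. Since countably many strata cover $A$, Baire's theorem gives a stratum $\Sigma$ with $A\subset\overline\Sigma$ and $A\cap\Sigma\ne\emptyset$. The set $A_o=A\cap\Sigma$ is the complement of a proper closed analytic subset of $A$.

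The set $\mu(\overline\Sigma)$ contains a point outside $E$, so $\mu|_\Sigma$ is a submersion. The fibers of $\rho|_\Sigma$ are manifolds of constant dimension. This dimension is at most $p$ by the definition of $I_{p,\delta}$, and at least $p$ because one fiber contains $A_o$. Thus $\Sigma$ is sweeping. For $y\in A_o$, the germ $(A,y)$ has dimension $p$ and lies in a fiber, so it is the germ of that fiber. Now apply Lemma \ref{l.sweep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $S$ is algebraic, some nonempty open subset of $S$ is open in the smooth locus of a projective variety. Its tangent spaces are spanned by arcs of linear sections.

Conversely, let $D\subset T(U)$ be the distribution belonging to a bracket-generating collection of algebraic arcs. Let $d$ be a bound for their degrees, with $d=\infty$ if none is given. We may assume that $U$ is connected and lies in an affine chart $\C^N$. Let $\sV$ be the set of all local fields on $U$ with algebraic trajectories of degree at most $d$. For $x\in U$, let $H_x\subset T_x(S)$ be spanned by the values of the members of $\sV$ defined at $x$ and of their iterated brackets. The set $U'$ on which $\dim H_x$ attains its maximum is open. On $U'$, the spaces $H_x$ form a subbundle $H$ with local frames consisting of members of $\sV$ and iterated brackets. Hence $H$ is involutive.

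Let $x\in U'\setminus E$ and let $A$ be an arc of the collection through $x$. By Proposition \ref{p.move}, there are points $y\in A$ arbitrarily close to $x$ at which $A$ is tangent to a member of $\sV$. By continuity, $T_x(A)\subset H_x$. Thus $D\subset H$ on the dense subset $U'\setminus E$, and hence on $U'$. Since $D$ is bracket-generating and $H$ is involutive, $H=T(U')$.

Lemma \ref{l.chain} now gives a spanning chain of length $n$ formed by members of $\sV$. By Proposition \ref{p.algebraic}, the Zariski closure of $U$ in $\BP^N$ has dimension $n$, and degree at most $(nd)^n$ if $d<\infty$. It contains $S$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rational}]
By Theorem \ref{t.main}, the Zariski closure $Z\subset X$ of $S$ has dimension $n$ and degree at most $(nd)^n$. Let $\widetilde Z$ be a projective desingularization of $Z$. Its maximal rationally connected fibration is a dominant rational map $\pi:\widetilde Z\dashrightarrow R$ with rationally connected general fibers, which contracts every rational curve through a very general point (\cite{KMM} and IV.5 of \cite{Ko}).

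Let $D\subset T(U)$ be the distribution belonging to the collection. Since $\dim S=\dim Z$, after shrinking $U$ we may regard it as an open subset of $\widetilde Z$ on which $\pi$ is holomorphic. The Zariski closures of the arcs are rational curves in $Z$. So ${\rm d}\pi$ annihilates $D$ at very general points of $U$. It follows that $\pi$ is locally constant on $U$, and $R$ is a point.
\end{proof}

\section{Proof of Theorem \ref{t.largest}}\label{s.largest}

Let $r\ge0$ be the largest rank of a foliation with algebraic leaves on a nonempty open subset of $S$.

\begin{proposition}\label{p.join}
Let $\sF$ and $\sG$ be foliations with algebraic leaves on a nonempty connected open subset $U\subset S$. Then on some nonempty open subset of $U$ there is a foliation with algebraic leaves containing both. In particular, if $\sF$ has rank $r$, then $\sG\subset\sF$ on $U$.
\end{proposition}

\begin{proof}
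We first show that $\sF$ is locally spanned by local fields with algebraic trajectories. Let $p$ be its rank. Near a given point, choose affine coordinates $z_1,\ldots,z_N$ such that $z_1,\ldots,z_p$ are local coordinates on the leaves. Let $\xi_1,\ldots,\xi_p$ be the frame of $\sF$ dual to ${\rm d}z_1,\ldots,{\rm d}z_p$. On a leaf germ, each $z_j$ is a holomorphic function $g$ of $z_1,\ldots,z_p$ satisfying a nonzero polynomial relation $Q(z_1,\ldots,z_p,g)=0$. For $c\in\C$, the relation remains true when $Q$ is divided by the largest power of $z_p-c$ dividing it. It then restricts to a nonzero relation on $\{z_p=c\}$. Fixing in this way all the variables except $z_i$, we see that every $z_j$ is algebraic over $\C(z_i)$ on a trajectory of $\xi_i$. So $\xi_i$ has algebraic trajectories.

Choose such frames for $\sF$ and $\sG$ on a common open set. Together with their iterated brackets, they span a foliation on the open subset where the dimension of the span is largest. A small connected piece of a leaf of this foliation is a submanifold to which the chosen fields are tangent. If it has positive dimension, Lemma \ref{l.chain} applies to it, and it is algebraic by Proposition \ref{p.algebraic}.

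If $\sF$ has rank $r$, the new foliation equals $\sF$. Then $\sG\subset\sF$ on a nonempty open set, and therefore on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.largest}]
Take a foliation of rank $r$ with algebraic leaves, and apply Proposition \ref{p.move} to a small piece of a leaf through a point outside $E$. We obtain a sweeping stratum $\Sigma\subset I_{r,\delta}$ containing a point $(t,x)$ whose cycle $t$ is irreducible and reduced. Such cycles form a Zariski open subset of $\Chow_{r,\delta}$. So the points of $\Sigma$ lying over them form a subset $\Sigma'$ whose complement in $\overline\Sigma$ is a proper closed analytic subset.

We claim that $\mu$ is injective on $\Sigma'$. Given $(t,x)$ and $(t',x)$ in $\Sigma'$, Lemma \ref{l.sweep} yields two foliations of rank $r$ with algebraic leaves near $x$. Their leaf germs at $x$ have Zariski closures $|t|$ and $|t'|$. By Proposition \ref{p.join}, the two foliations agree near $x$. Hence $t=t'$.

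Being an injective submersion, $\mu|_{\Sigma'}$ is an open embedding. Thus $\dim\overline\Sigma=n$. By the proper mapping theorem, $\mu(\overline\Sigma)=S$, and $\mu(\overline\Sigma\setminus\Sigma')$ is a proper closed analytic subset of $S$. Over its complement $S_o$, the proper map $\mu:\overline\Sigma\to S$ is biholomorphic. So $\overline\Sigma$ is the graph of a meromorphic map
$$q:S\dashrightarrow\Chow_{r,\delta}.$$
On $S_o$ we have $q=\rho\circ\mu^{-1}$, which has constant rank $n-r$ and whose fiber over $t$ lies in $|t|$. This proves (1) for all $x\in S_o$. In particular, $\sF=\ker{\rm d}q$ is a foliation of rank $r$ with algebraic leaves on $S_o$.

Let $x\in S_o\setminus E$ and let $(A,x)\subset(S,x)$ be an algebraic germ. Choose an irreducible representative $A\subset S_o$. By Proposition \ref{p.move}, some nonempty open part of $A$ lies in a leaf of a local foliation with algebraic leaves. That foliation is contained in $\sF$ by Proposition \ref{p.join}. So $q$ is constant on a nonempty open part of $A$, and hence on $A$. This proves (2).

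For the same $x$, the map $q$ is a submersion of $(S,x)$ onto a germ of submanifold. Let $\Gamma$ be an algebraic germ of dimension $s$ at $q(x)$ in this image, and let $T\subset\Chow_{r,\delta}$ be its Zariski closure. The germ $(q^{-1}(\Gamma),x)\cong\Gamma\times(\C^r,0)$ is irreducible of dimension $r+s$. It lies in $\bigcup_{t\in T}|t|$, a projective algebraic set of dimension at most $r+s$. So it is algebraic, and (2) forces $s=0$. This proves (3).
\end{proof}

\section{Submanifolds of compact K\"ahler manifolds}\label{s.kahler}

We reduce Theorem \ref{t.kahler} to the projective case by means of Campana's algebraic coreduction (\cite{Ca81}, see also \cite{Ca04}), in the following form.

\begin{theorem}[Campana]\label{t.campana}
Let $Y$ be a connected compact K\"ahler manifold. There is a dominant meromorphic map $c:Y\dashrightarrow B$ to a compact complex variety which has Moishezon general fibers and contracts every irreducible compact curve through a very general point of $Y$.
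\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.kahler}]
Let $Z\subset X$ be the smallest closed analytic subset containing $S$. It is irreducible, because $S$ is a connected manifold. By embedded resolution of singularities, there are a compact K\"ahler manifold $Y$ and a modification $Y\to Z$ which is biholomorphic over the complement $Z_o$ of a proper closed analytic subset. By the choice of $Z$, the set $S\cap Z_o$ is the complement of a proper closed analytic subset of $S$. We replace $S$ by this set and regard it as a connected submanifold of $Y$. Taking strict transforms of curves, we see that it still carries a bracket-generating collection of arcs of compact curves. Let $D\subset T(U)$ be the corresponding distribution.

A proper closed analytic subset of $Y$ has a proper closed analytic image in $Z$. By the identity theorem and the choice of $Z$, it therefore meets $S$ in a nowhere dense set. Consequently, a dense set of points of $U$ are very general in $Y$ in the sense of Theorem \ref{t.campana}, and we may shrink $U$ so that $c$ is holomorphic on it. The differential of $c|_U$ annihilates $D$ at these points. So $c$ is locally constant on $U$. The closure of one fiber of $c$ then contains a nonempty open subset of $S$, and must be all of $Y$.

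Thus $B$ is a point and $Y$ is Moishezon. Being also K\"ahler, $Y$ is projective by Moishezon's theorem. Theorem \ref{t.main}, applied in a projective embedding of $Y$, shows that $S$ lies in a subvariety of $Y$ of dimension $\dim S$. This subvariety is $Y$. Hence $Z$ is Moishezon and $\dim Z=\dim S$.
\end{proof}

\begin{thebibliography}{KMM}

\bibitem[AL]{AL} G. Antonelli and E. Le Donne, Polynomial and horizontally polynomial functions on Lie groups. Ann. Mat. Pura Appl. {\bf 201} (2022); arXiv:2011.13665.

\bibitem[Ca81]{Ca81} F. Campana, Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact. Invent. Math. {\bf 63} (1981) 187--223.

\bibitem[Ca04]{Ca04} F. Campana, Orbifolds, special varieties and classification theory: an appendix. Ann. Inst. Fourier {\bf 54} (2004) 631--665.

\bibitem[HK]{HK} J.-M. Hwang and S. Kebekus, Geometry of chains of minimal rational curves. J. Reine Angew. Math. {\bf 584} (2005) 173--194.

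\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1. J. Math. Pures Appl. {\bf 80} (2001) 563--575.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}. Ergeb. Math. Grenzgeb. (3) {\bf 32}, Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rationally connected varieties. J. Algebraic Geom. {\bf 1} (1992) 429--448.

\bibitem[Kr]{Kr} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. SIAM J. Control {\bf 12} (1974) 43--52.

\bibitem[LPT]{LPT} F. Loray, J. V. Pereira and F. Touzet, Singular foliations with trivial canonical class. Invent. Math. {\bf 213} (2018) 1327--1380.

\bibitem[Me]{Me} J. Merker, On the partial algebraicity of holomorphic mappings between two real algebraic sets. Bull. Soc. Math. France {\bf 129} (2001) 547--591.

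\bibitem[Mo]{Mo} N. Mok, Rigidity of certain admissible pairs of rational homogeneous spaces of Picard number 1 which are not of the subdiagram type. Sci. China Math. {\bf 62} (2019) 2335--2354.

\bibitem[MZ]{MZ} N. Mok and Y. Zhang, Rigidity of pairs of rational homogeneous spaces of Picard number 1 and analytic continuation of geometric substructures on uniruled projective manifolds. J. Differential Geom. {\bf 112} (2019) 263--345.

\bibitem[Na]{Na} A. M. Nadel, The boundedness of degree of Fano varieties with Picard number one. J. Amer. Math. Soc. {\bf 4} (1991) 681--692.

\bibitem[SS]{SS} R. A. Sharipov and A. B. Sukhov, On CR mappings between algebraic Cauchy--Riemann manifolds and separate algebraicity for holomorphic functions. Trans. Amer. Math. Soc. {\bf 348} (1996) 767--780.

\bibitem[ST]{ST} R. A. Sharipov and E. N. Tsyganov, On the separate algebraicity along the families of algebraic curves. arXiv:alg-geom/9506015.

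\bibitem[Si]{Si} C. L. Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten. Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955) 71--77.

\bibitem[Su]{Su} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions. Trans. Amer. Math. Soc. {\bf 180} (1973) 171--188.

\end{thebibliography}

\end{document}
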